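\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
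\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Proj}{Proj}

\title{Holonomic Rank and Complexity of Tautological Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the tautological system of an $n$-dimensional projective variety $X$ with finitely many orbits under a linear algebraic group. Lian, Song and Yau bounded its holonomic rank by $\deg X$ when the homogeneous coordinate ring is Cohen-Macaulay. Without that hypothesis, we bound the rank by $C_n\,r^c\deg X$, where $c$ is the complexity of the action and $r$ is the smaller of the degree and the regularity of $X$. The exponent $c$ of $r$ is optimal. In particular, a bound linear in the degree holds for all spherical varieties, and fails in every positive complexity. For a smooth $X$ with a reductive group, the rank is at most $(n+1)\deg X+1$.
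\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex linear algebraic group, $V$ a finite dimensional $G$-module, and $X\subset\PP V$ an irreducible projective $G$-variety of dimension $n\geq1$. Assume that $X$ has finitely many $G$-orbits, and let $S$ be its homogeneous coordinate ring. The equations of $X$, the vector fields of $G\times\CC^\times$, and a character $\beta$ determine a D-module $\tau$ on $V^*$, called a tautological system. For a torus, this is a GKZ hypergeometric system \cite{GKZ}. For an anticanonically embedded flag variety, it governs the period integrals of the CY hyperplane sections. The basic general result is the following theorem of Lian, Song and Yau, which builds on \cite{Hotta}\cite{Kapranov}.

\begin{thm}\cite[Theorem 3.4]{LSY}\label{LSY}
For $G$ reductive, $\tau$ is regular holonomic, and is nonsingular away from the dual varieties of the orbit closures. If $S$ is Cohen-Macaulay, then $\rank\tau\leq\deg X$.
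\end{thm}

The last inequality can fail when $S$ is not Cohen-Macaulay, even for smooth $X$: the monomial quartic curve in $\PP^3$ carries a system of rank $5$ \cite{ST}. For tori this failure is well studied. Saito, Sturmfels and Takayama proved that $\rank\tau\leq4^{n+1}\deg X$ in all cases \cite[Corollary 4.1.2]{SST}. The parameters where the rank jumps are described by local cohomology \cite{MMW}, the ratio of rank to degree can be exponential in $n$ \cite{F}, and finer estimates are given in \cite{BF1}\cite{BF2}.

Much less is known for other groups. There are exact cohomological formulas for the rank when $X$ is homogeneous \cite{BHLSY}\cite{HLZ}\cite{GRSSW}, and a formula in terms of a perverse sheaf when $X$ is smooth and anticanonically embedded \cite{HLZ}. Fu and Li \cite{FL} bound the ranks of certain D-modules related to Kapranov's systems on a reductive group, and L\H{o}rincz and Walther \cite{LW} control the characteristic cycles of equivariant D-modules on a smooth spherical variety. For an arbitrary $X$, the proof of Theorem \ref{LSY} bounds the rank only by the length of $S$ modulo a system of parameters. The general estimate for this length that comes from reduction numbers \cite{Va} has order $(\deg X)^{n+1}$.

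The aim of the present paper is to find what replaces the degree bound when no hypothesis is made on $S$. The answer involves the complexity $c$ of the action, that is, the codimension of a general orbit of a Borel subgroup of a Levi factor of $G$. We prove that for all $G$, $X$ and $\beta$,
$$
\rank\tau\ \leq\ C_n\cdot\deg X\cdot\min(\deg X,\ \reg S+1)^c
$$
(Theorem \ref{main}). The same bound holds for the Bernstein multiplicity of $\tau$. Taking $c=0$, we get a linear bound for every spherical variety, normal or not. This extends the theorem of Saito, Sturmfels and Takayama, with a larger constant, from tori to all groups. We also prove that
$$
\rank\tau\ \leq\ (n+1)\deg X+1
$$
in any complexity, provided that $G$ is reductive and $X$ is smooth, or just locally Cohen-Macaulay (Theorem \ref{smooth}). Finally, for every $c\geq1$ we construct varieties for which the first bound is attained up to a constant factor and the ratio of rank to degree is unbounded (Theorem \ref{sharp}).

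We begin, in section 2, by expressing the multiplicity of $\tau$ as the dimension of a space of Lie algebra coinvariants. In section 3 we reduce the problem to counting the quotients of the Fourier transform of $\tau$ along the orbits. This step uses Bernstein's filtration method \cite{Be}, which has been applied to actions with finitely many orbits in \cite{AGM}. In section 4 we show that all these quotients are detected on a resolution of $X$ once $G$ is replaced by a Borel subgroup, and we count them by a vanishing theorem. Section 5 treats the smooth case, and section 6 contains the examples. Section 7 records what remains open.

\section{Tautological systems and their multiplicities}

Throughout, we put
$$
\hat G=G\times\CC^\times,\quad N=\dim V,\quad d=n+1,\quad\delta=\deg X,
$$
where $\CC^\times$ acts on $V$ by scaling. Let $\hat X\subset V$ be the cone over $X$ and $I$ its ideal, so that $S=\CC[V]/I$. By an {\it orbit} we mean a $\hat G$-orbit in $\hat X$. This includes $\{0\}$, which has degree $1$. Let $a_i$ and $x_i$ be dual bases of $V$ and $V^*$. If $\xi\in\hat\fg$ acts by $\xi a_i=\sum_j\xi_{ji}a_j$, put $Z_\xi=\sum\xi_{ji}a_j\partial/\partial a_i$.

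\begin{defn}
For a Lie algebra character $\beta:\hat\fg\to\CC$, the tautological system $\tau=\tau(X,G,\beta)$ is the quotient of $D_{V^*}$ by the left ideal generated by the operators $p(\partial/\partial a)$ $(p\in I)$ and $Z_\xi+\beta(\xi)$ $(\xi\in\hat\fg)$.
\end{defn}

The systems of \cite{LSY} are those where $G$ is reductive, $\beta|_\fg=0$, and $\beta$ is an integer on the Euler operator.

Fix a Levi subgroup $H\subset G$ and a Borel subgroup $B\subset H$, and put $\hat H=H\times\CC^\times$, $\hat B=B\times\CC^\times$. The {\it complexity} $c$ is the least codimension of a $B$-orbit in $X$. Let $\reg S$ be the Castelnuovo-Mumford regularity of $S$. We write $e(\cM)$ for the multiplicity of a holonomic module $\cM$ over a Weyl algebra, with respect to the Bernstein filtration.

\begin{thm}\label{main}
Assume that $X$ has finitely many $G$-orbits, and put $r=\min(\deg X,\reg S+1)$. Then for every $\beta$,
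$$
\rank\tau\ \leq\ e(\tau)\ \leq\ 2^{5(n+1)^2}\,r^c\deg X.
$$
\end{thm}

\begin{cor}
If $G$ is reductive and $B$ has a dense orbit in $X$, then $\rank\tau\leq2^{5(n+1)^2}\deg X$. In particular, this holds for Kapranov's $A$-hypergeometric systems \cite{Kapranov} with no Cohen-Macaulay assumption.
\end{cor}

The inequality $\rank\tau\leq e(\tau)$ holds because $\tau$ contains a free $\CC[a]$-module whose rank is $\rank\tau$. The proof of the second inequality occupies this section and the next two.

Put $D=D_V$ and $\partial_i=\partial/\partial x_i$. Let $\xi_V=\sum\xi(x_i)\partial_i$ be the derivation by which $\xi$ acts on $\CC[V]$. The Fourier transform $a_i\mapsto-\partial_i$, $\partial/\partial a_i\mapsto x_i$ preserves the Bernstein filtration, and takes $\tau$ to
$$
\hat\tau=D\Big/\Big(DI+\sum_{\xi\in\hat\fg}D(\xi_V+\chi(\xi))\Big),\qquad\chi=\beta-\tr_V.
$$
We call a coherent D-module {\it equivariant} if it has a compatible algebraic $\hat G$-action whose differential is $\xi\mapsto\xi_V+\chi'(\xi)$, for some character $\chi'$. This is the twisted equivariance of \cite{Hotta}. It holds for $\hat\tau$ with $\chi'=\chi$. It is preserved by subquotients, by holonomic duality, and by Kashiwara's equivalence. We use \cite{HTT} for standard facts on D-modules.

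\begin{lem}\label{quadric}
Let $q$ be a general quadratic form on $V$. The quadrics $\xi(q)$, $\xi\in\hat\fg$, have no common zero on $\hat X-0$. The quadrics $\xi(q)$, $\xi\in\hat\fb$, cut out a subset of $\hat X$ of dimension at most $c$.
\end{lem}
\begin{proof}
By Vinberg's theorem \cite{Vi}\cite{Kn}, every irreducible $B$-stable subvariety of $X$ contains a $B$-orbit of codimension at most $c$. Hence the set of $x\in\hat X-0$ with $\dim\hat Bx=k$ has dimension at most $k+c$. For such an $x$ the map $q\mapsto dq_x\in V^*$ is onto, so $dq_x(\hat\fb x)=0$ imposes $k$ independent conditions on $q$. The pairs $(x,q)$ satisfying these conditions therefore form a set of dimension at most $\dim\Sym^2V^*+c$. This proves the second assertion. The same count for $\hat G$ gives a zero set of dimension $0$. Being a cone, it is $\{0\}$.
\end{proof}

For any quadratic form $q$, the operators $-\partial_i-\partial q/\partial x_i$ commute. We denote them again by $a_i$. They generate a polynomial subring $P_q=\CC[a]$ of $D$, and $D=P_q\otimes\CC[V]$.

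Let $M$ be an $S$-module with a compatible algebraic $\hat G$-action, and $\fk\subset\hat\fg$ a subalgebra. Let $T_\fk(M)$ be the quotient of $D\otimes_{\CC[V]}M$ by the submodule generated by the elements
$$
(\xi_V+\chi(\xi))\otimes m-1\otimes\xi m\qquad(\xi\in\fk,\ m\in M).
$$
Thus $T_{\hat\fg}(S)=\hat\tau$. Multiplying the displayed element by $p\in\CC[V]$ amounts to replacing $m$ by $pm$. So these elements already generate the submodule over $P_q$. Since $\xi_V=\sum\partial_i\,\xi(x_i)+\tr_V\xi$ in $D$, we get
\begin{equation}\label{coinv}
T_\fk(M)=M[a]\Big/\sum_{\xi\in\fk}\nabla_\xi M[a]
\end{equation}
as $P_q$-modules, where
$$
\nabla_\xi=\xi+\xi(\psi)-\beta(\xi),\qquad\psi=q+\sum a_ix_i.
$$
Note that $\nabla$ is a representation of $\hat\fg$. For $q=0$, this is the description by coinvariants in \cite{BHLSY}\cite{HLZ}. Derived versions of $T_\fk$ appear in \cite{MMW}\cite{GRSW}.

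Until the end of section 4, we fix $q$ as in Lemma \ref{quadric}. Let $K=\CC(a)$, and write $M_K=K\otimes_\CC M$. The functor
\begin{equation}\label{Phi}
\Phi(\cM)=K\otimes_{P_q}\cM=\cM_K\Big/\sum_i(\partial_i+\partial\psi/\partial x_i)\cM_K
\end{equation}
is a localization, hence is exact on all $D$-modules, holonomic or not.

\begin{lem}\label{mult}
Let $\cN$ be an equivariant $D$-module supported on $\hat X$. Then $\cN$ is holonomic, with characteristic cycle of the form $\sum_Om_O\Lambda_O$, where $\Lambda_O$ is the closure of the conormal bundle of the orbit $O$. Moreover
$$
\dim_K\Phi(\cN)=e(\cN)=\sum_Om_O\deg\Lambda_O\ \geq\ \sum_Om_O\deg\overline O.
$$
\end{lem}
\begin{proof}
The action of $\CC^\times$ grades $\cN$, with $\deg x_i=1$ and $\deg\partial_i=-1$. Choose a $\hat G$-stable good filtration $F_\bullet\cN$ for the order filtration of $D$. The symbols of the $\xi_V$ kill $\gr\cN$. So its support lies in
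$$
\Lambda=\{(x,\eta)\,|\,x\in\hat X,\ \eta\perp\hat\fg x\}=\cup_O\Lambda_O.
$$
The subspaces $\cN^j=\sum_{2p+k\leq j}(F_p\cN)_k$ form a good Bernstein filtration with the same associated graded module. This gives the formula for $e(\cN)$, the degrees being those of cones in $\CC^{2N}$.

By Lemma \ref{quadric}, the subspace $\eta=-dq_x$ meets $\Lambda$ only at the origin. Hence $\gr\cN$ is finite over $\gr P_q$, and $\cN^\bullet$ is a good filtration of the $P_q$-module $\cN$. It follows that $e(\cN)$ is the rank of $\cN$ over $P_q$.

Finally, let $k=\dim O$. Take general affine subspaces of codimension $k$ in $V$ and of codimension $N-k$ in $V^*$. Their product meets $\Lambda_O$ in exactly $\deg\overline O$ points. Thus $\deg\Lambda_O\geq\deg\overline O$.
\end{proof}

\section{Contributions of the orbits}

For an orbit $O$, put $V_O=V-(\overline O-O)$. Let $\cE_O$ be the largest quotient of $\hat\tau|_{V_O}$ that is supported on $O$. By Kashiwara's equivalence, it is the direct image of an equivariant D-module $E_O$ on the homogeneous space $O$. Such a module is a vector bundle with a flat connection. Put
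$$
\ell_O=\rank E_O.
$$

\begin{prop}\label{orbits}
We have $e(\tau)\leq(2d+1)^d\sum_O\ell_O\deg\overline O$.
\end{prop}

We will use Bernstein's lemma \cite{Be}. Suppose that a module over the Weyl algebra in $k$ variables, over a field of characteristic zero, has an exhaustive filtration compatible with the Bernstein filtration. If its $j$th term has dimension at most $ej^k/k!+O(j^{k-1})$, then the module is holonomic of multiplicity at most $e$. The following consequence is well known.

\begin{lem}\label{coker}
If $\cM$ is holonomic, then $\dim\cM/\sum_i\partial_i\cM\leq e(\cM)$.
\end{lem}
\begin{proof}
By induction, it suffices to show that $\cM/\partial_k\cM$ is holonomic in $k-1$ variables, with multiplicity at most $e(\cM)$. By Kashiwara's equivalence, $\partial_k$ is surjective on the submodule of elements killed by a power of $\partial_k$. Dividing by this submodule, we may assume that $\partial_k$ is injective. For a good filtration $\cM^\bullet$, the image of $\cM^j$ in $\cM/\partial_k\cM$ then has dimension at most $\dim\cM^j-\dim\cM^{j-1}$. Now apply Bernstein's lemma.
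\end{proof}

\begin{proof}[Proof of Proposition \ref{orbits}]
Let $\cN$ be the holonomic dual of $\hat\tau$. It has the same characteristic cycle, so $e(\tau)=\dim\Phi(\cN)$ by Lemma \ref{mult}. List the orbits $O_1,O_2,\dots$ in order of nondecreasing dimension. Let $\cN_i\subset\cN$ consist of the sections supported on the closed set $Z_i=O_1\cup\dots\cup O_i$. Fix $i$, and put
$$
O=O_i,\quad k=\dim O,\quad\cM=\cN_i/\cN_{i-1}.
$$
Since $\Phi$ is exact and $k\leq d$, it suffices to prove that
\begin{equation}\label{piece}
\dim\Phi(\cM)\leq(2k+1)^k\,\ell_O\deg\overline O.
\end{equation}

The module $\cM$ has no nonzero section supported on $Z_{i-1}$. Outside $Z_{i-1}$, it is the largest submodule of $\cN$ supported on $O$. This is the dual of $\cE_O$, that is, the direct image of the dual connection $E=E_O^\vee$. In particular, $\cM$ is supported on $\overline O$, and has no nonzero section supported on a proper closed subset of $\overline O$.

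Choose $\xi_1,\dots,\xi_k\in\hat\fg$ and linear forms $l_1,\dots,l_k$ such that
$$
h=\det(\xi_\mu(l_\nu))
$$
does not vanish identically on $O$. (If $k=0$, take $h=1$.) This form has degree $k$, and it vanishes on every orbit of smaller dimension. So $O_h=O\cap\{h\neq0\}$ is closed in the affine variety $\{h\neq0\}$. By the preceding paragraph, $\cM$ embeds in $\cM[1/h]$, which is the direct image of $E|_{O_h}$. By (\ref{Phi}) and the composition rule for direct images, $\Phi(\cM[1/h])$ is the top de Rham cohomology, over $K$, of the connection $E\otimes e^\psi$ on $O_h$.

The $l_\nu$ are \'etale coordinates on $O_h$. Therefore $\Gamma=\Gamma(O_h,E)_K$, with the connection twisted by $e^\psi$, is a module over the Weyl algebra in $l_1,\dots,l_k$, and the top cohomology is $\Gamma/\sum_\nu(\partial/\partial l_\nu)\Gamma$. By Cramer's rule, $\partial/\partial l_\nu$ acts as
$$
h^{-1}\sum_\mu p_{\nu\mu}\,(\xi_\mu+\xi_\mu(\psi)),
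$$
where the $p_{\nu\mu}$ are forms of degree $k-1$, and $\xi_\mu$ acts by the connection of $E$.

Since $O$ is quasi-affine and $E$ is equivariant, $E$ is generated by a finite dimensional space $W$ of sections which is stable under the $\xi_\mu$. Put $R=\CC[\overline O]_K$ and
$$
\Gamma^j=h^{-2j}R_{\leq(2k+1)j}W.
$$
These spaces increase and exhaust $\Gamma$. As $\deg\xi_\mu(\psi)\leq2$, both $l_\nu$ and $\partial/\partial l_\nu$ map $\Gamma^j$ into $\Gamma^{j+1}$. The $R$-module $RW$ is torsion free of rank $\ell_O$, so it embeds in $R^{\ell_O}$. Hence
$$
\dim\Gamma^j\leq\ell_O\deg\overline O\cdot(2k+1)^kj^k/k!+O(j^{k-1}).
$$
Bernstein's lemma and Lemma \ref{coker} now give (\ref{piece}).
\end{proof}

\section{Coinvariants of a Borel subgroup}

It remains to estimate $\sum\ell_O\deg\overline O$. We first embed $S$ in a module whose coinvariants can be controlled.

Let $Y\to X$ be a $G$-equivariant resolution with $Y$ projective, and let $L$ be the pullback of $\cO(1)$. Choose a $G$-linearized very ample line bundle $A$ on $Y$ such that $A\otimes K_Y^{-1}$ is ample. The tautological section of $A\otimes H^0(Y,A)^*$ is invariant and nowhere zero. Its Koszul complex is an equivariant resolution
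$$
0\to\cO_Y\to\cC^0\to\cC^1\to\cdots,\qquad\cC^p=A^{p+1}\otimes\wedge^{p+1}H^0(Y,A)^*.
$$
By the Kodaira vanishing theorem, $\cC^p\otimes L^j$ has no higher cohomology for $j\geq0$. Put
$$
C^p=\bigoplus_{j\geq0}H^0(Y,\cC^p\otimes L^j).
$$
Then $C^\bullet$ is a bounded complex of finitely generated graded $S$-modules with $\hat G$-action, and $S$ embeds in the kernel of $C^0\to C^1$.

\begin{prop}\label{count}
For $t\geq0$, the image of $(S_K)_{\leq t}$ in $\Phi(T_{\hat\fb}(C^0))$ has dimension at most $2^{d^2+4d}\,\delta\,(t+1)^c$.
\end{prop}
\begin{proof}
First, we claim that for $s\geq1$,
\begin{equation}\label{negative}
\sum_ph^p(Y,L^{-s})\leq\delta\binom{s+n}{n}.
\end{equation}
Since $L$ is nef and big, the left side equals $h^0(K_Y\otimes L^s)$ by the Kawamata-Viehweg vanishing theorem and Serre duality. As $G$ has an open orbit in $Y$, a wedge product of $n$ vector fields gives a nonzero section of $K_Y^{-1}$. So the left side is at most $h^0(L^s)$. Cut $Y$ by pullbacks of general hyperplanes, to get $Y=Y_n\supset\dots\supset Y_0$. Then $Y_0$ consists of $\delta$ points. For $m\geq1$ we have $h^0(Y_m,L^{-1})=0$, and hence $h^0(Y_m,L^s)\leq\sum_{i=0}^sh^0(Y_{m-1},L^i)$. The claim follows by induction on $m$.

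Second, let $\bq$ be a sequence of quadrics, and $\Kos(\bq)$ the total complex of the Koszul complex of $\bq$ on $C^\bullet$. Give $\wedge^i\otimes C^p_j$ the cohomological degree $p-i$ and the weight $j+2i$. The differential preserves weights. Let $\kappa(\bq,t)$ be the total dimension of the cohomology in weights at most $t$. For a further quadric $q'$, the complex $\Kos(\bq,q')$ is the cone of multiplication by $q'$. The long exact sequence gives
$$
\kappa((\bq,q'),t)\leq2\kappa(\bq,t),\qquad\kappa(\bq,t)\leq\kappa(\bq,t-2)+\kappa((\bq,q'),t).
$$
Iterating the second inequality, we see that removing a quadric multiplies $\kappa(\cdot,t)$ by at most $t+1$. Adding one multiplies it by at most $2$.

By Lemma \ref{quadric}, $S$ has a system of parameters $\bq=(q_1,\dots,q_d)$ of degree two with $q_1,\dots,q_{d-c}\in\hat\fb(q)$. For $w\geq0$, the weight $w$ part of $\Kos(\bq)$ computes the hypercohomology of the subcomplex $2i\leq w$ of the Koszul complex of sheaves
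$$
\{\wedge^i\CC^d\otimes L^{w-2i}\}_{0\leq i\leq d}.
$$
The whole complex is exact, because the $q_i$ have no common zero on $Y$. Up to a shift, we may therefore use the quotient complex $2i>w$ instead. Summing (\ref{negative}) over its terms and over $w$, we get
\begin{equation}\label{sop}
\kappa(\bq,t)\leq\sum_{i=1}^d\binom di\sum_{s=1}^{2i}\delta\binom{s+n}n\leq2^d\binom{3d}d\delta\leq2^{4d}\delta.
\end{equation}

Third, split the reductive Lie algebra of $\hat H$ into the kernel of its action on $S$ and a complementary ideal. Let $\fb_1$ be the intersection of $\hat\fb$ with that ideal. Then $\fb_1(q)=\hat\fb(q)$ in $S$, and $\dim\fb_1\leq d^2$. To see the latter, take a maximal compact subgroup of the image of $H$ in $\operatorname{Aut}X$. It acts effectively by holomorphic isometries on the smooth locus of $X$. Its stabilizers embed in $U(n)$, so its dimension is at most $2n+n^2$. The scalars add one more dimension.

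Choose a basis $\xi_1,\dots,\xi_m$ of $\fb_1$ with $\xi_i(q)=q_i$ in $S$ for $i\leq d-c$, and put $\bq'=(\xi_1(q),\dots,\xi_m(q))$. We pass from $\bq$ to $\bq'$ by removing $c$ quadrics and adding at most $d^2$. So (\ref{sop}) yields
$$
\kappa(\bq',t)\leq2^{d^2+4d}\,\delta\,(t+1)^c.
$$

Finally, consider the total Chevalley-Eilenberg complex $\wedge^\bullet\fb_1\otimes C^\bullet_K$ of the action $\nabla$. The terms of weight at most $t$ form a subcomplex $F_t$. Since $\nabla_\xi$ is multiplication by $\xi(q)$ plus operators of lower degree, the associated graded complex is $\Kos(\bq')_K$. Hence $\dim H^0(F_t)\leq\kappa(\bq',t)$. The elements of $(S_K)_{\leq t}$ are cocycles in $F_t$. If one of them is a coboundary, then it lies in $\sum_{\xi\in\fb_1}\nabla_\xi C^0_K$, because $C^{-1}=0$. By (\ref{coinv}), it then vanishes in $\Phi(T_{\hat\fb}(C^0))$. This completes the proof.
\end{proof}

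The map $\hat\tau\to T_{\hat\fg}(C^0)$ need not be injective. The next lemma shows that after passing to $\hat\fb$, the quotients $\cE_O$ can nevertheless be recovered from $C^0$. Put $\Gamma_O=\Gamma(V_O,\cE_O)$, and let $u_O$ be the composite $S\to\hat\tau\to\Gamma_O$. It is $\CC[V]$-linear and $\hat G$-equivariant.

\begin{lem}\label{extend} (Extension)
For each orbit $O$, there is a polynomial $\sigma_O\in\CC[V]$, not identically zero on $O$, such that the map $S\to\Gamma_O[1/\sigma_O]$ given by $u_O$ factors through a $D$-linear map
$$
T_{\hat\fb}(C^0)\to\Gamma_O[1/\sigma_O].
$$
\end{lem}
\begin{proof}
Consider the restriction map
$$
\rho:\Hom_{\CC[V]}(C^0,\Gamma_O)\to\Hom_{\CC[V]}(S,\Gamma_O).
$$
Since $C^0$ and $S$ are finitely generated, both sides are algebraic $\hat G$-modules, and their formation commutes with localization. Let $\fp$ be the ideal of $\overline O$. By Kashiwara's equivalence, $(\Gamma_O)_\fp$ is a direct sum of copies of the injective hull of the residue field of $\CC[V]_\fp$ (cf. \cite{Ly}). So $\rho_\fp$ is onto.

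It follows that the ideal $\{\sigma\,|\,\sigma u_O\in\operatorname{im}\rho\}$ is not contained in $\fp$. This ideal is $\hat G$-stable, since $u_O$ is invariant. By complete reducibility for $\hat H$, it contains a $\hat B$-eigenvector $\sigma_O\notin\fp$. By complete reducibility again, $\sigma_Ou_O=\rho(v)$ for some $v$ on which $\hat B$ acts by the same character as on $\sigma_O$. Then
$$
\sigma_O^{-1}v:C^0\to\Gamma_O[1/\sigma_O]
$$
is $\CC[V]$-linear and $\hat B$-equivariant, and it extends $u_O$. On the target, $\xi\in\hat\fb$ acts as $\xi_V+\chi(\xi)$. So the induced map on $D\otimes_{\CC[V]}C^0$ kills the defining relations of $T_{\hat\fb}(C^0)$.
\end{proof}

\begin{lem}\label{span}
The space $\Phi(\hat\tau)$ is spanned by the image of $S_{\leq t}$, where $t=2^dr-1$.
\end{lem}
\begin{proof}
By Lemma \ref{quadric}, $S$ has a system of parameters $\bq$ contained in $\hat\fg(q)$. By (\ref{coinv}) and induction on the degree, it suffices to show that $S/(\bq)$ vanishes in degrees $\geq2^dr$.

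We first use the Cayley-Hamilton argument of \cite{Va}. The domain $S$ is finite of rank $m=2^d\delta$ over the polynomial ring $\CC[\bq]$. A linear form $y$ is a root of its characteristic polynomial, whose lower coefficients are elements of positive degree of $\CC[\bq]$. Hence $y^m\in(\bq)$. The $m$th powers span $S_m$, so $S/(\bq)$ vanishes in degrees $\geq2^d\delta$.

On the other hand, the local cohomology spectral sequence of the Koszul complex filters $S/(\bq)$ by subquotients of the modules $\wedge^i\CC^d\otimes H^i_{S_+}(S)(-2i)$, $0\leq i\leq d$. These vanish in degrees above $\reg S+d$, and $\reg S+d<2^d(\reg S+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cN$ be the image of the $D$-linear map
$$
\hat\tau\to\bigoplus_O\Gamma_O[1/\sigma_O].
$$
Each $\Gamma_O\to\Gamma_O[1/\sigma_O]$ is injective, because $E_O$ is a vector bundle on the irreducible variety $O$. So $\cN|_{V_O}$ maps onto $\cE_O$, and $\Lambda_O$ has multiplicity at least $\ell_O$ in the characteristic cycle of $\cN$. By Lemma \ref{mult},
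$$
\sum_O\ell_O\deg\overline O\leq\dim\Phi(\cN).
$$
By the exactness of $\Phi$ and Lemma \ref{span}, $\Phi(\cN)$ is the image of $(S_K)_{\leq t}$ in $\bigoplus_O\Phi(\Gamma_O[1/\sigma_O])$, with $t+1=2^dr$. By Lemma \ref{extend}, this map factors through $\Phi(T_{\hat\fb}(C^0))$. Propositions \ref{orbits} and \ref{count} now give
$$
e(\tau)\leq(2d+1)^d\cdot2^{d^2+4d}\cdot\delta\,(2^dr)^c.
$$
Since $2d+1\leq2^{d+1}$, $c\leq d-1$ and $d\geq2$, the coefficient of $\delta r^c$ is at most $2^{3d^2+4d}\leq2^{5d^2}$.
\end{proof}

\section{Tautological systems for $G$-manifolds}

When the cone $\hat X$ fails to be Cohen-Macaulay only at its vertex, there is a much smaller bound, which does not involve the complexity.

\begin{thm}\label{smooth}
Assume that $G$ is reductive and has finitely many orbits on $X$. If the local rings of $X$ are Cohen-Macaulay, for example if $X$ is smooth, then for every $\beta$,
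$$
\rank\tau\leq(n+1)\deg X+1.
$$
\end{thm}
\begin{proof}
Let $\Sigma\subset V^*$ be the singular locus of $\tau$, and let the $\Sigma_i$ be its components of codimension one. Let $m_i$ be the multiplicity of the conormal variety of $\Sigma_i$ in the characteristic cycle of $\tau$. Put $\mu=\sum m_i\deg\Sigma_i$. A general affine line $l\subset V^*$ meets $\Sigma$ transversally, and only at general points of the $\Sigma_i$. We will show that $\rank\tau\leq\mu+1$ and $\mu\leq(n+1)\delta$.

At a point $p\in l\cap\Sigma_i$, Kashiwara's index theorem \cite{Kas} reads
$$
\dim\Hom(\tau,\cO^{an}_p)-\dim\Ext^1(\tau,\cO^{an}_p)=\rank\tau-m_i.
$$
So the solutions holomorphic at $p$ have codimension at most $m_i$ among the solutions at a nearby point. Join a base point of $l-\Sigma$ to the points of $l\cap\Sigma$ by simple paths in $l$ which meet only at the base point. The solutions that continue holomorphically to the end of every path form a space of dimension at least $\rank\tau-\mu$.

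These solutions are invariant under $\pi_1(l-\Sigma)$, which maps onto $\pi_1(V^*-\Sigma)$ by Zariski's theorem. Hence they are single valued on $V^*-\Sigma$. They extend across a general point of each $\Sigma_i$. By constructibility of the solution sheaf, they extend across a Zariski open subset of each $\Sigma_i$, and by Hartogs' theorem they are entire. An entire solution is determined by its Taylor series at $0$, which is a linear function on
$$
S\Big/\sum_{\xi\in\hat\fg}(\xi-\beta(\xi))S.
$$
Since $\hat G$ is reductive, this quotient is isomorphic to the space of semi-invariants of weight $\beta$ in $S$. That space has dimension at most $1$, because $\hat X$ has a dense orbit. Thus $\rank\tau\leq\mu+1$.

Let $\cZ\subset V^*\times X$ be the subscheme defined by the symbols of the operators $Z_\xi$, $\xi\in\hat\fg$. It has dimension $N-1$, since there are finitely many orbits. The sheaf on $V^*\times X$ defined by $\gr\tau$ is a quotient of $\cO_\cZ$. So over a general point of $\Sigma_i$, the scheme $\cZ$ is finite, and the direct image of $\cO_\cZ$ has generic length at least $m_i$. As $l$ is general, the part of $\cZ$ over $l$ is a finite scheme of length at least $\mu$.

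Complete $l$ to a pencil $\PP^1\subset\PP V^*$. Its point at infinity is general, so no point of $\cZ$ lies over it. The symbols are then sections of $\cO(1,1)$ on $\PP^1\times X$, with a finite zero scheme of length at least $\mu$. This scheme is contained in the finite zero scheme of $n+1$ general linear combinations of the symbols. Since $\PP^1\times X$ is Cohen-Macaulay, the latter has length $c_1(\cO(1,1))^{n+1}=(n+1)\delta$.
\end{proof}

\section{Explicit examples}

In this section $G$ is reductive, $\beta|_\fg=0$, and $\beta$ takes an integer value on the Euler operator, as in \cite{LSY}.

\begin{thm}\label{sharp}
Let $c\geq1$ and $G=SL_2^c\times\CC^\times$. There are a constant $\epsilon>0$ and two sequences of tautological systems, for $G$-varieties of dimension $3c+1$ and complexity $c$ with finitely many orbits, with the following properties.
\begin{enumerate}
\item In the first, $\rank\tau\geq\epsilon\,(\reg S+1)^c\deg X$, and $\rank\tau/\deg X\to\infty$.
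\item In the second, $\rank\tau\geq\epsilon\,(\deg X)^c$, $\deg X\to\infty$, and $\dim V$ is constant.
\end{enumerate}
\end{thm}

Both sequences come from one construction. Let each factor of $SL_2^c$ act diagonally on the corresponding factor of $X_0=((\PP^1)^3)^c$. There are $5^c$ orbits, and the complexity is $3c-2c=c$. Let $R$ be the coordinate ring of the Segre embedding of $X_0$, given by $L_0=\cO(1,\dots,1)$. Let $W_1$ be the space of trilinear forms on $(\PP^1)^3$ that vanish on the small diagonal. Put $W=W_1^{\otimes c}\subset R_1$ and $J=WR$.

Fix an integer $m\geq2$ and a set $\Delta\subset\{1,\dots,m-1\}$ containing $1$. Let $t$ be a variable of degree zero, scaled by the factor $\CC^\times$ of $G$. Define subrings of $R[t]$, generated in degree one, by
$$
S'=\CC[R_1,\,R_1t^m]\ \subset\ S=\CC[R_1,\,R_1t^m,\,Wt^i\ (i\in\Delta)].
$$
Put $V=S_1^*$ and $X=\Proj S$. The ring $S'$ is the Segre coordinate ring of $X_0\times\PP^1$, and $X\to X_0\times\PP^1$ is a finite equivariant map of degree $m$. So $X$ has finitely many orbits, it has complexity $c$, and
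$$
\deg X=(3c+1)!\,m.
$$
For $\nu\in\ZZ/m$, let $\lambda(\nu)$ be the least number of elements of $\Delta$, repetitions allowed, whose sum is congruent to $\nu$.

\begin{prop}\label{lower}
Let $k$ be a positive integer with $k\equiv1\pmod 3$, and let $\beta$ take the value $b=-2(k-1)/3$ on the Euler operator. Then
$$
\rank\tau\geq(k+1)^c\cdot\#\{\nu\in\ZZ/m\,|\,\lambda(\nu)=k\}.
$$
\end{prop}
\begin{proof}
For a general $f\in S'_1\subset V^*$, the forms $\xi(f)$, $\xi\in\hat\fg$, have no common zero on $X_0\times\PP^1$, hence none on $X$. So $\tau$ is a vector bundle near $f$. By (\ref{coinv}) with $q=0$, its fiber at $f$ is $S/\sum\nabla_\xi S$, where $\nabla_\xi=\xi+\xi(f)-\beta(\xi)$. Write $S=\bigoplus_\nu S^{(\nu)}$ according to the exponent of $t$ modulo $m$. Each summand is stable under $\nabla$, and $S^{(\nu)}\subset J^{\lambda(\nu)}[t]$. Fix $\nu$ with $\lambda(\nu)=k$. It suffices to show that the coinvariants of $S^{(\nu)}$ map onto $U=(\Sym^k\CC^2)^{\otimes c}$, for all $f$ in a nonempty analytic open subset of $S'_1$.

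Let $Z\cong(\PP^1)^c\subset X_0$ be the product of the small diagonals. The conormal bundle of one small diagonal is $K_{\PP^1}\otimes\CC^2$, with trivial action on $\CC^2$. Also $K_Z^{k-1}\cong L_0^b|_Z$ equivariantly, since $L_0|_Z=\cO(3,\dots,3)$. Taking the term of order $k$ along the diagonal in each factor gives maps
$$
\pi:(J^k)_j\to H^0(Z,K_Z^k\otimes L_0^j)\otimes U=H^0(Z,K_Z\otimes L_0^{j+b})\otimes U.
$$
They are $R$-linear and $SL_2^c$-equivariant. The space $W_1$ is spanned by the determinant of the first two points times a linear form in the third, together with the determinant of the first and third times a linear form in the second. Hence $W_1\to H^0(\PP^1,\cO(1))\otimes\CC^2$ is bijective. Taking products, we see that $\pi$ is onto for $j=k$.

Let $\gamma$ be a $(c+1)$-cycle in $Z\times\CC^\times$ on which $f$ does not vanish. A nonzero element of $S^{(\nu)}_j$ has $j\geq k$, so $j+b\geq1$. We can therefore define $\varphi:S^{(\nu)}\to U$ by the period integral
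$$
\varphi(s)=(-1)^j(j+b-1)!\int_\gamma\frac{\pi(s)}{f^{j+b}}\wedge\frac{dt}t,\qquad s\in S^{(\nu)}_j.
$$
For $\xi\in\fg$, the value $\varphi(\xi s+\xi(f)s)$ is a multiple of the integral of the Lie derivative of the integrand, so it is zero. For the Euler operator we have $\nabla s=-(j+b+f)s$, which is killed by the choice of the factorials. Thus $\varphi$ factors through the coinvariants.

Let $z_1,\dots,z_c$ be affine coordinates on $Z$, and let $f_0\in R_1$ restrict to $z_1\cdots z_c$ in the standard trivialization. Take $f=f_0(1-t^m)$. Let $\gamma$ be the product of the circles $|z_\alpha|=1$ and a small circle around $t=1$. Let $i\equiv\nu$ be a sum of $k$ elements of $\Delta$, and put $p=k+b$, so that $1\leq p\leq k$. For any $u\in U$, there is a $w\in(J^k)_k$ with
$$
\pi(w)=(z_1\cdots z_c)^{p-1}dz_1\wedge\dots\wedge dz_c\otimes u.
$$
Then $wt^i\in S^{(\nu)}$, and $\varphi(wt^i)$ is a nonzero constant times
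$$
u\cdot\operatorname{Res}_{t=1}\frac{t^{i-1}\,dt}{(1-t^m)^p}=\frac{(-1)^p}m\binom{i/m-1}{p-1}u.
$$
The binomial coefficient is nonzero, because $\nu\neq0$ and so $i/m\notin\ZZ$. Hence $\varphi$ is onto for this $f$, and therefore for all nearby $f\in S'_1$.
\end{proof}

\begin{exm}
$m=M^k$, where $M=2(2k)^{k-1}$.
\end{exm}

Let $k\equiv1\pmod3$, and let $\Delta$ consist of the numbers $\alpha M^i$ and $m-\alpha M^i$, for $1\leq\alpha<M$ and $0\leq i<k$. Expansion in base $M$ shows that $\lambda\leq k$. At most $(|\Delta|+1)^{k-1}\leq(2kM)^{k-1}=m/2$ residues have $\lambda<k$. Proposition \ref{lower} gives
$$
\rank\tau\geq\frac{(k+1)^c}{2\,(3c+1)!}\,\deg X.
$$
To prove Theorem \ref{sharp}(1), it remains to check that $\reg S=O(k)$, with a constant depending only on $c$.

Let $Q^i_j$ be the span of the monomials $t^{e_1+\dots+e_j}$, where all the $e$'s lie in $\Delta\cup\{0,m\}$ and at most $i$ of them lie in $\Delta$. Then $Q^i=\bigoplus_jQ^i_j$ is a graded module over the polynomial ring in the two degree one elements $1$ and $t^m$. It is generated in degrees $\leq i$. Splitting it by residues modulo $m$, we see that it is a direct sum of monomial ideals in two variables, shifted by $0$ or $1$. So its local cohomology vanishes in degrees above $2i$.

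For $j\geq2k$, the space $Q^k_j$ contains every $t^e$ with $0\leq e\leq jm$. For $e\leq(j-k)m$ this follows from expansion in base $M$, and the other cases follow from the symmetry $e\mapsto jm-e$. Therefore $Q^i=Q^{2k}$ for $i\geq2k$. Writing $\#$ for the Segre product, we get $S=\sum_{i\leq2k}J^i\#Q^i$. The partial sums filter the $S'$-module $S$, with quotients
$$
J^i\,\#\,(Q^i/Q^{i-1}),\qquad0\leq i\leq2k,
$$
where $Q^{-1}=0$. The regularity of the powers of a fixed graded ideal of $R$ is eventually a linear function of the exponent \cite{TW}, so $\reg J^i=O(i+1)$. If the local cohomology of two graded modules vanishes above a given degree, the K\"unneth formula shows that the same is true of their Segre product. It follows that $\reg S=O(k)$.

\begin{exm}
$\Delta=\{1\}$.
\end{exm}

Here $\dim V=2\cdot8^c+4^c$ for all $m$. Take $m\equiv2\pmod3$ and $k=m-1$. Since $\lambda(m-1)=k$, Proposition \ref{lower} gives
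$$
\rank\tau\geq m^c=\big(\deg X/(3c+1)!\big)^c.
$$
This proves Theorem \ref{sharp}(2).

\section{A note on optimality}

By Theorem \ref{sharp}(1), the factor $r^c$ in Theorem \ref{main} cannot be replaced by any function that is $o(r^c)$, for any $c\geq1$. In particular, a bound $\rank\tau\leq C_n\deg X$ holds for all varieties of complexity $c$ with finitely many orbits if and only if $c=0$.

One can also ask for the best bound in terms of the degree alone. Let $\theta(c)$ be the infimum of the exponents $\theta$ for which a bound $\rank\tau\leq C_n(\deg X)^\theta$ holds in complexity $c$. Since a GKZ system with generic parameter has rank $\deg X$, Theorem \ref{main} gives $\theta(0)=1$. For $c\geq1$, Theorems \ref{main} and \ref{sharp}(2) give
$$
c\leq\theta(c)\leq c+1.
$$
We have not determined $\theta(c)$ in this range. Nor do we claim that the constants $2^{5(n+1)^2}$ and $n+1$ are optimal; for tori, the constant of \cite{SST} is smaller than the first of them.

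\end{document}
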